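\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\coh}{{\rm coh}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}

\begin{document}

\title{Hereditary categories without Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to derived equivalence, the Ext-finite hereditary abelian categories over an algebraically closed field whose exceptional sequences have bounded length. This covers all those whose Euler form has finite rank. No Serre duality, tilting object or chain condition is assumed. A connected such category either consists of the nilpotent representations of a quiver, or is derived equivalent to the representations of a finite acyclic quiver or to the coherent sheaves on a weighted projective curve. Thus one object of infinite length forces Serre duality. As an application, we determine the standard stable Auslander-Reiten components of these categories.
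\end{abstract}

\section*{Introduction}

Liu and Paquette gave criteria for an Auslander-Reiten component of a Krull-Schmidt category to be standard, and found standard components of shapes that do not occur over finite dimensional algebras; see \cite{LP}. Their examples come from the finitely presented representations of infinite quivers. These form hereditary abelian categories which, in general, have no Serre duality; see \cite{BLP}. Behind such examples lies the problem of finding all Ext-finite hereditary abelian categories.

Happel solved this problem for categories with a tilting object; see \cite{Ha}. Assuming Serre duality, Reiten and Van den Bergh solved it for noetherian categories, Berg and van Roosmalen for those generated by preprojective objects, and van Roosmalen for those which are numerically finite or have no exceptional object; see \cite{RV, BR, vR2}. A tilting object also implies Serre duality, so all these results depend on it. Without it there are many more examples, since the nilpotent representations of any quiver with finitely many arrows between any two vertices form an Ext-finite hereditary category. Elagin and Lunts showed that such categories account for the proper finitely generated thick subcategories on a curve, and Elagin treated weighted curves; see \cite{EL, El}.

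\medskip

We shall prove that in finite rank nothing else exists. Let $\HH$ be a connected Ext-finite hereditary category whose exceptional sequences have bounded length. Then {\it either $\HH$ is the category of nilpotent representations of a quiver, or it has Serre duality and is derived equivalent to the representations of a finite acyclic quiver or to the coherent sheaves on a weighted projective curve}; see (\ref{main}). This removes the Serre duality hypothesis from the classification theorems of \cite{vR2}, which we apply once the duality has been constructed. The main step is the case without exceptional objects. There we show that the symmetrized Euler form is non-positive on every pair of objects, and we use this to build a Serre functor from an object of infinite length. Finally, we show that a single stable Auslander-Reiten component also forces Serre duality, and that the standard stable components are exactly the stable tubes and those of shape $\Z\Delta$ with $\Delta$ finite; see (\ref{AR}). Categories with arbitrarily long exceptional sequences are not classified here.

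\section{Bricks and Serre duals}

Throughout, $k$ is an algebraically closed field and $V^*$ is the dual of a $k$-space $V$. A {\it hereditary category} is an essentially small abelian $k$-category in which $\Ext^2$ vanishes and all spaces $\Hom$ and $\Ext^1$ are finite dimensional. We fix one, $\HH$, and put $\D=D^b(\HH)$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$, and set
$$\chi(X,Y)=\hom(X,Y)-\ext(X,Y),\qquad (X,Y)=\chi(X,Y)+\chi(Y,X).$$
Both forms are additive on short exact sequences. We put $e(X)=\ext(X,X)$. An object $X$ is a {\it brick} if $\End(X)=k$, and is {\it exceptional} if in addition $e(X)=0$. An {\it exceptional sequence} is a sequence of exceptional objects with $\Hom(E_i,E_j)=0=\Ext^1(E_i,E_j)$ for $i>j$. One says that $\HH$ has {\it Serre duality} if $\D$ has a Serre functor.

We shall use the following facts freely; see \cite{Le, Br}. The functor $\Ext^1$ is right exact in each variable. Hence $\Ext^1(X,Y)$ maps onto $\Ext^1(U,W)$ whenever $U$ is a subobject of $X$ and $W$ is a quotient of $Y$. Every object of $\D$ is the direct sum of its shifted cohomologies. If $e(X)=0$, the non-isomorphic indecomposable summands of $X$ can be ordered into an exceptional sequence. If $\A$ is a thick subcategory of $\D$, then its {\it heart} $\A\cap\HH$ is closed under kernels, cokernels and extensions, and is a hereditary category with derived category $\A$. Generation in $\D$ always means generation as a thick subcategory.

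Our first lemma needs no chain condition; compare \cite{Ri} and \cite[Section 3]{vR2}.

\begin{Lemma}\label{bricks}
Every object of $\HH$ has a finite filtration whose factors are bricks.
\end{Lemma}

\noindent{\it Proof.} For $Y,Z\in\D$, put $h(Y,Z)=\sum_i\dim\Hom(Y,Z[i])$. We use induction on $h(X,X)$, and may assume that $X$ is indecomposable but not a brick. Then $X$ has an endomorphism $f\ne0$ with $f^2=0$. Put $J={\rm im}\,f$ and $N=\ker f/J$, so that $X$ is filtered by $J,N,J$. The space $\End(J)$ embeds in $\End(X)$ as a proper subspace, and $\Ext^1(J,J)$ is a quotient of $\Ext^1(X,X)$. Thus $h(J,J)<h(X,X)$.

Let $C$ be the complex with $m$ terms equal to $X$ and all differentials equal to $f$. It has $m-2$ cohomologies equal to $N$. The filtration of $C$ by its terms gives a spectral sequence which starts with $m$ copies of $\bigoplus_i\Hom(X,X[i])$ and converges to $\bigoplus_i\Hom(X,C[i])$. Its first differential is induced by $f$, and so has rank at least $m-1$. Therefore
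$$(m-2)\,h(X,N)\le h(X,C)\le m\,h(X,X)-2(m-1).$$
Likewise $(m-2)\,h(N,N)\le h(C,N)\le m\,h(X,N)$. Letting $m$ grow, we obtain $h(N,N)\le h(X,N)\le h(X,X)-2$. The induction hypothesis now applies to $J$ and $N$. \qed

\medskip

We say that $X\in\D$ has a {\it right Serre dual} if $\Hom(X,-)^*$ is representable, and a {\it left Serre dual} if $\Hom(-,X)^*$ is representable. The next fact is standard.

\begin{Lemma}\label{duals}
If $\D$ is generated by objects having both Serre duals, then $\HH$ has Serre duality.
\end{Lemma}

\noindent{\it Proof.} Finitely presented functors on $\D$ are closed under kernels, cokernels and extensions. A finitely presented cohomological functor is a summand of a representable one, hence is representable because idempotents split. So the objects with a right Serre dual form a thick subcategory, and likewise on the left. Thus every object has both duals, which yields a Serre functor; see \cite[Section I.1]{RV}. \qed

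\medskip

A {\it tube} is the category of finite dimensional nilpotent representations of an oriented cycle. It is {\it homogeneous} if the cycle is a loop, and in that case $\chi$ vanishes on it. The coherent sheaves on a {\it weighted projective curve} are the coherent modules over a hereditary order on a smooth projective curve. We shall need the following results of van Roosmalen; see \cite[Theorems 1 and 3]{vR2}.

\begin{Theo}\label{vR}
Let $\HH$ be connected with Serre duality.
\begin{enumerate}
\item If $\chi$ has finite rank on $K_0(\HH)$, then $\HH$ is derived equivalent to a tube, to ${\rm mod}\,kQ$ for a finite acyclic quiver $Q$, or to the coherent sheaves on a weighted projective curve.
\item If $\HH$ has no exceptional object, then it is derived equivalent to a homogeneous tube or to $\coh X$ for a smooth projective curve $X$ of positive genus.
\end{enumerate}
\end{Theo}

\section{Categories without exceptional objects}

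In this section $\HH$ has no exceptional object. Hence $e(X)\ge1$ for every $X\ne0$. We begin with a categorical form of the inequality between positive imaginary roots; compare \cite{Ka}.

\begin{Prop}\label{neg}
If $A$ is a brick and $B$ is any object of $\HH$, then
$$\hom(A,B)\le\ext(B,A)\qquad\mbox{and}\qquad\hom(B,A)\le\ext(A,B).$$
Consequently $(X,Y)\le0$ for all $X,Y\in\HH$.
\end{Prop}

\noindent{\it Proof.} The second inequality is dual to the first. The two together give $(A,B)\le0$, and the last assertion follows from Lemma \ref{bricks}. Fix $A$, and call $B$ {\it bad} if $\hom(A,B)>\ext(B,A)$.

\smallskip

(1) {\it If all non-zero morphisms $A\to B$ are monomorphisms, or all are epimorphisms, then $B$ is not bad.} In the first case, choose a non-zero linear form $\varphi$ on $\Ext^1(A,A)$. For $f\ne0$, the map $f^*:\Ext^1(B,A)\to\Ext^1(A,A)$ is surjective. So $f\mapsto\varphi f^*$ embeds $\Hom(A,B)$ in $\Ext^1(B,A)^*$. In the second case, we may assume $B\neq0$ and use $f_*:\Ext^1(B,A)\to\Ext^1(B,B)$ instead.

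\smallskip

Suppose that bad objects exist. Let $b$ be the least value of $\ext(B,A)$ among them, and call a bad object {\it minimal} if it attains this value.

\smallskip

(2) {\it Every minimal $B$ has a minimal subobject $J$ which is a proper quotient of $A$, such that every non-zero morphism $A\to J$ is a monomorphism or an epimorphism.} By (1), some non-zero morphism $A\to B$ is not a monomorphism. Let $J$ be the image of any such morphism. Since $A$ is a brick, $\Hom(J,A)=0$, and therefore
$$b=\ext(J,A)+\ext(B/J,A),\qquad \hom(A,B)\le\hom(A,J)+\hom(A,B/J).$$
As $\ext(J,A)\ge e(J)\ge1$, we see that $b\ge1$ and that $B/J$ is not bad. So $J$ is bad, whence $\ext(J,A)=b$ and $\ext(B/J,A)=0$. This forces $\Hom(A,B/J)=0$, so $J$ contains the image of every morphism $A\to B$. In particular, all non-zero morphisms $A\to B$ which are not monomorphisms have the same image $J$.

\smallskip

(3) {\it We have $e(A)=1$, and for $J$ as in $(2)$ there is an exact sequence $0\to A\to J\to C\to0$ with $C$ minimal.} By (1) and (2), there is a monomorphism $f:A\to J$. Let $C$ be its cokernel, and let $f_*:\Ext^1(A,A)\to\Ext^1(A,J)$ be the induced map. Using $\Hom(J,A)=0$, we find
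$$\ext(C,A)=b+1-e(A),\qquad\hom(A,C)=\hom(A,J)-1+\dim\ker f_*.$$
If $e(A)\ge2$, then $C$ is bad with $\ext(C,A)<b$, which is impossible. So $e(A)=1$, and it suffices to choose the monomorphism $f$ with $f_*=0$. Since $J$ is a quotient of $A$, we have $\ext(A,J)\le1$. If $\ext(A,J)=0$, any choice works. Otherwise, since $\hom(A,J)>b\ge1$, some $f\ne0$ satisfies $f_*=0$. This $f$ is not an epimorphism, so it is a monomorphism.

\smallskip

Now fix one object $J_0=A/K$ as in (2). Then $\chi(K,A)=\chi(A,A)-\chi(J_0,A)=b>0$. Choose a minimal $B$ for which $\hom(K,B)$ is least, and take $J\subseteq B$ and $C$ as in (2) and (3). Then
$$\hom(K,C)\le\hom(K,J)-\chi(K,A)<\hom(K,B),$$
a contradiction. \qed

\medskip

Call a brick $S$ {\it spherical} if $(S,Y)=0$ for all $Y\in\HH$. The name is justified as follows.

\begin{Lemma}\label{sph}
If $S$ is spherical, then $e(S)=1$ and composition gives perfect pairings
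$$\Hom(Y,S)\times\Ext^1(S,Y)\to k,\qquad\Ext^1(Y,S)\times\Hom(S,Y)\to k$$
for all $Y\in\HH$. In particular, $S$ has both Serre duals.
\end{Lemma}

\noindent{\it Proof.} From $(S,S)=0$ we get $\Ext^1(S,S)\cong k$. From $(S,Y)=0$ we see that both inequalities of Proposition \ref{neg} are equalities for $A=S$. Let $f:Y\to S$ be non-zero, with image $J$. The cokernel of $f_*:\Ext^1(S,Y)\to\Ext^1(S,S)$ is $\Ext^1(S,S/J)$, which has dimension $\hom(S/J,S)=0$. Hence $f_*\ne0$, and the first pairing is perfect by equality of dimensions. The second is dual. \qed

\medskip

In the next proof, the choice of a brick with fewest self-extensions and the tilting of tubes are borrowed from \cite{vR2}. The bound in Step 4 is a version of Clifford's argument for special divisors.

\begin{Theo}\label{noexc}
Let $\HH$ have no exceptional object. If $\HH$ has an object of infinite length, then $\D$ has a thick subcategory equivalent to $D^b(\coh X)$ for a smooth projective curve $X$ of positive genus.
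\end{Theo}

\noindent{\it Proof.} By Theorem \ref{vR}(2), it suffices to find a Serre subcategory of $\HH$ which has Serre duality and on which $\chi\ne0$. We shall often use the following consequence of Proposition \ref{neg}: if $(X,Y)=0$, then $(X,-)$ vanishes on the Serre subcategory generated by $Y$.

\smallskip

{\sc Step 1.} Suppose that some brick $A$ with $e(A)=1$ is not simple. Since $(A,A)=0$, the form $(-,-)$ vanishes on the Serre subcategory $\mathcal W$ generated by $A$. So every brick of $\mathcal W$ is spherical in $\mathcal W$. By Lemmas \ref{bricks}, \ref{duals} and \ref{sph}, $\mathcal W$ has Serre duality. If $U$ is a proper non-zero subobject of $A$, then $\chi(A,U)=-\ext(A,U)\le-e(U)<0$. This settles the present case. From now on, every brick $A$ with $e(A)=1$ is simple.

\smallskip

{\sc Step 2.} By Lemma \ref{bricks}, some brick $L$ has infinite length. Choose it with $e=e(L)$ least. Then $e\ge2$, so $\chi(L,L)\ne0$. We replace $\HH$ by the Serre subcategory generated by $L$, and shall prove that it has Serre duality.

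The function $\rho=-(L,-)$ is additive and non-negative, with $\rho(L)=2e-2$. Let $\T$ be the Serre subcategory on which it vanishes. For $T\in\T$, the function $(T,-)$ vanishes on $\HH$. So the bricks of $\T$ are spherical, hence simple, and $\T$ is a length category. By Lemma \ref{sph}, non-isomorphic simple objects of $\T$ have no extensions. Thus $\T$ is a direct sum of homogeneous tubes $\T_T$, indexed by its simple objects $T$, and $\chi$ vanishes on $\T$.

We claim that every subobject $U$ of $L$ satisfies $U\in\T$ or $L/U\in\T$. Otherwise $\rho(U)$ and $\rho(L/U)$ are both less than $\rho(L)$. Each brick $B$ in a filtration of $U$ or $L/U$ then satisfies
$$2e(B)-2=-(B,B)\le-(B,L)=\rho(B)<2e-2.$$
So $B$ has finite length, and hence so does $L$, a contradiction.

It follows that $L$ and $\T$ generate $\D$, and that $r=\rho/\rho(L)$ takes values in the non-negative integers. Moreover, $[Y]-r(Y)[L]$ is a combination of classes of objects of $\T$ for every $Y\in\HH$. For a simple $T\in\T$, we have
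$$\chi(L,T)=\hom(L,T)-\hom(T,L),$$
and at most one of these two terms is non-zero because $L$ is a brick. Since $L$ is not simple, the claim shows that $\chi(L,T)\ne0$ for some $T$.

\smallskip

{\sc Step 3.} We reduce to the case $\Hom(\T,L)=0$. Call a simple $T\in\T$ {\it negative} if $\Hom(T,L)\ne0$, and fix such a $T$. For each subobject $U\in\T_T$ of $L$, we have $\chi(T,L/U)=\chi(T,L)>0$, so $T$ embeds in $L/U$. Hence $L$ has subobjects in $\T_T$ of unbounded length. Each has at most $\hom(T,L)$ indecomposable summands, so every indecomposable object of $\T_T$ embeds in $L$.

If an object $X$ had quotients in $\T_T$ of unbounded length, then by the dual reasoning it would map onto every indecomposable object of $\T_T$. This would give morphisms $X\to L$ with images of unbounded finite length, which is impossible since $\hom(X,L)$ is finite. So $X$ has a subobject $X'$ with $X/X'\in\T_T$ and $\Hom(X',T)=0$. Then $\Ext^1(T,X')=0$ by Lemma \ref{sph}, and $X\cong X'\oplus X/X'$.

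Let $\mathcal Y$ be the sum of the $\T_T$ with $T$ negative, and let $\mathcal X$ be the additive closure of all other indecomposable objects. We have shown that $\Hom(\mathcal X,\mathcal Y)=0=\Ext^1(\mathcal Y,\mathcal X)$. Tilting at this split torsion pair gives a hereditary category ${\rm add}(\mathcal X\cup\mathcal Y[1])$ with the same derived category; see \cite{CR}. It contains $L$, and $r$ is non-negative on it. The objects with $r=0$ form the same sum of tubes, with those in $\mathcal Y$ shifted. Passing to this category, we keep the properties of $\T$, $r$ and $L$ listed in Step 2, and we gain $\Hom(\T,L)=0$.

\smallskip

{\sc Step 4.} We construct a right Serre dual of $L$. Call $M$ a {\it line object} if $r(M)=1$ and $\Hom(\T,M)=0$. A non-zero morphism between line objects is a monomorphism with cokernel in $\T$. In particular, a line object $M$ is a brick. Since $\chi(M,M)=\chi(L,L)$, we have $e(M)=e$. By Lemma \ref{sph}, every simple $T\in\T$ satisfies
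$$\Ext^1(M,T)=0,\qquad\ext(T,M)=\hom(M,T)=\hom(L,T).$$
Thus, for a non-zero morphism $f:N\to M$ of line objects and any line object $N'$,
\begin{equation}\label{onto}
f_*:\Ext^1(N',N)\to\Ext^1(N',M)\quad\mbox{is surjective.}
\end{equation}

Let $N\subseteq M$ be line objects, and let $\ell$ be the length of $M/N$. Each composition factor $T$ of $M/N$ is also a quotient of $M/N$, so $\hom(L,T)\ge1$. Therefore
\begin{equation}\label{RR}
\hom(N,M)\ge\chi(N,M)=\chi(N,N)+\chi(N,M/N)\ge1-e+\ell.
\end{equation}
If $\psi$ is a non-zero linear form on $\Ext^1(N,M)$, then by (\ref{onto}) the map $f\mapsto\psi f_*$ embeds $\Hom(N,M)$ in $\Ext^1(N,N)^*$, so $\hom(N,M)\le e$. Hence
\begin{equation}\label{van}
\Ext^1(N,M)=0\quad\mbox{if }\ell\ge2e.
\end{equation}

Among the line objects $M\supseteq L$ with $\Ext^1(L,M)\ne0$, we may therefore choose one for which $M/L$ has maximal length. A non-zero linear form $\varphi$ on $\Ext^1(L,M)$ defines a morphism of cohomological functors
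$$\eta:\Hom(-,M[1])\to\Hom(L,-)^*,\qquad\eta(u)(v)=\varphi(uv).$$
We shall show that $\eta$ is an isomorphism.

Let $T\in\T$ be simple. Both functors vanish on $T[i]$ for $i\ne0$, and their values on $T$ have the same dimension. Let $\xi\in\Ext^1(T,M)$ be non-zero. Its middle term $M'$ is a line object, so $\Ext^1(L,M')=0$ by maximality. Then $v\mapsto\xi v$ maps $\Hom(L,T)$ onto $\Ext^1(L,M)$, whence $\eta(\xi)\ne0$. So $\eta$ is bijective on all shifts of objects of $\T$.

Call a subobject $N$ of $L$ {\it deep} if $L/N$ lies in $\T$ and has length at least $2e$. Some simple $T\in\T$ is a quotient of every line object, so every line object has line subobjects of arbitrarily large colength. For deep $N$, we have $\Hom(L,N)=0$, and $\Ext^1(N,M)=0$ by (\ref{van}). Thus both functors vanish on $N[i]$ for $i\ne1$. On $N[1]$, the map $\eta:\Hom(N,M)\to\Ext^1(L,N)^*$ is injective by (\ref{onto}). Let $G(N)$ be its cokernel.

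A non-zero morphism $f:N'\to N$ between deep subobjects, with cokernel $Z\in\T$, gives a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&\Hom(N,M)&\to&\Hom(N',M)&\to&\Ext^1(Z,M)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\Ext^1(L,N)^*&\to&\Ext^1(L,N')^*&\to&\Hom(L,Z)^*&\to&0.
\end{array}$$
The last vertical map is bijective, so $G(f):G(N)\to G(N')$ is bijective. Now $G(f)$ depends linearly on $f$, and by (\ref{RR}) we may choose $N'\subseteq N$ with $\hom(N',N)\ge2$. Over an algebraically closed field, every pencil of square matrices of positive size has a singular member. Hence $G(N)=0$. Since $N$ and $\T$ generate $\D$, we conclude that $\eta$ is an isomorphism.

\smallskip

Thus $L$ has a right Serre dual. The setting of Step 2 is self-dual, so $L$ also has a left one. By Lemmas \ref{duals} and \ref{sph}, $\D$ has a Serre functor. \qed

\section{Categories of finite rank}

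In this section the exceptional sequences of $\HH$ have bounded length. This holds whenever $\chi$ has finite rank on $K_0(\HH)$, because the Gram matrix of an exceptional sequence is unitriangular. The hypothesis passes to the heart of every thick subcategory. It implies that each such heart has only finitely many indecomposable projective objects, and that these form an exceptional sequence.

For a class $\A$ of objects, $\A^\perp$ consists of the $Y\in\D$ with $\Hom(A,Y[i])=0$ for all $A\in\A$ and all $i$. Recall that a triangulated category with finite dimensional total morphism spaces is {\it saturated} if all its homological and cohomological functors of finite type are representable. We need the following facts from \cite{BK}. A saturated category has a Serre functor. The inclusion of a saturated subcategory has both adjoints. In a saturated category, the orthogonal of a saturated subcategory is saturated. A category with a finite semiorthogonal decomposition into saturated subcategories is saturated.

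We call a thick subcategory of $\D$ {\it finite} if it is saturated and its Euler form has finite rank. Examples are the subcategories generated by an exceptional sequence, and those equivalent to $D^b(\coh X)$ for a smooth projective curve $X$.

\begin{Lemma}\label{adj}
Let $\B$ be a thick subcategory whose inclusion has a left adjoint $X\mapsto X_\B$, and let $X\in\HH$. Then $X_\B=X_0\oplus X_1[1]$, where $X_0,X_1\in\B\cap\HH$ and $X_1$ is projective in $\B\cap\HH$. If $\Ext^1(X,\B\cap\HH)=0$, then $X_\B$ is a projective object of $\B\cap\HH$. The dual statements hold for a right adjoint.
\end{Lemma}

\noindent{\it Proof.} For $Z\in\B\cap\HH$, the space $\Hom(X_\B,Z[i])=\Hom(X,Z[i])$ vanishes unless $i=0,1$. This gives the decomposition. The case $i=2$ gives $\Ext^1(X_1,Z)=0$, and the case $i=1$ gives $\Ext^1(X,Z)=\Ext^1(X_0,Z)\oplus\Hom(X_1,Z)$. \qed

\begin{Prop}\label{noproj}
Let $\HH$ be connected. If the heart of some non-zero finite subcategory $\B$ has no non-zero projective object, then $\D$ is finite.
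\end{Prop}

\noindent{\it Proof.} Since $\B\cap\HH$ has Serre duality, it has no non-zero injective object either; see \cite[Section I.3]{RV}. By Lemma \ref{adj}, $\Phi:X\mapsto X_\B$ is an exact functor $\HH\to\B\cap\HH$. Put $\HH'=\B^\perp\cap\HH$, and call an indecomposable $Y\in\HH'$ {\it linked} if $\Phi(Y)\ne0$.

\smallskip

(1) {\it A linked object $Y$ is projective in $\HH'$.} The unit $Y\to\Phi(Y)$ has a non-zero image $I$. As $I$ is a quotient of $Y$, we have $\Ext^1(\B\cap\HH,I)=0$. By the dual of Lemma \ref{adj}, the right adjoint sends $I$ to an injective object of $\B\cap\HH$, that is, to zero. So $I\in\HH'$. As $I$ is a subobject of $\Phi(Y)$, we have $\Ext^1(I,\HH')=0$. Hence $Y\to I$ splits, and $Y\cong I$ is projective in $\HH'$.

\smallskip

(2) {\it Each connected component $\C$ of $\HH'$ has an indecomposable projective-injective object.} Some object of $\C$ is linked, since otherwise $\C$ would be a proper direct factor of $\HH$. By (1), the linked objects of $\C$ form an exceptional sequence. Let $P$ be its last term, so that every non-zero morphism from $P$ to a linked object is invertible. Suppose that $0\to P\to N\to Y\to0$ is a non-split sequence in $\C$ with $Y$ indecomposable. Then $\Phi(Y)=0$ by (1), so $\Phi(P)\cong\Phi(N)$. Hence $P\to N$ has a non-zero component in a linked summand of $N$. This component is invertible, a contradiction. So $P$ is injective in $\C$.

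\smallskip

(3) {\it Every indecomposable object of $\C$ is a subquotient of $P$.} We work in $\C$. A non-zero subobject $U$ of $P$ is projective. Since $P$ is an injective brick, $\hom(U,P)=1$. So $U$ is indecomposable, and distinct subobjects of $P$ are non-isomorphic. For two subobjects, the epimorphism $U_1\oplus U_2\to U_1+U_2$ splits, so one contains the other. Thus the subobjects of $P$ form a finite chain.

Let $Y$ be indecomposable, and suppose that there is a non-zero morphism $U\to Y$ with $U\subseteq P$. Choose one whose kernel $U'$ is smallest. Since $P/U'$ is injective, the inclusion $U/U'\to P/U'$ extends to $p:Y\to P/U'$. Let $U''/U'$ be the image of $p$, and lift the projection $U''\to U''/U'$ to $s:U''\to Y$. Then $\ker s\subseteq U'$, with equality by the choice of $U'$. So $s$ induces a section of $Y\to U''/U'$, and $Y\cong U''/U'$.

Any subquotient $W=U/U'$ of $P$ has a projective resolution $0\to U'\to U\to W\to0$ and an injective coresolution $0\to W\to P/U'\to P/U\to0$. Suppose that $\Hom$ or $\Ext^1$ is non-zero between $W$ and an indecomposable $Y$, in either order. Then either a subobject of $P$ maps non-trivially to $Y$, or $Y$ maps non-trivially to a quotient of $P$. In the second case, the image is a quotient of a subobject of $P$, and this subobject lifts to $Y$. So $Y$ is a subquotient of $P$ in both cases. As $\C$ is connected, (3) follows.

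\smallskip

By (3), $\B^\perp$ is generated by the indecomposable projective objects of $\HH'$, which form an exceptional sequence. So $\D$ is obtained from $\B$ by adjoining finitely many exceptional objects, and it is finite. \qed

\medskip

The next proof produces projective objects in $E^\perp$ from subobjects of an exceptional object $E$. This device is familiar from the work of Happel and Reiten; see \cite{HR}.

\begin{Prop}\label{length}
If the heart of every non-zero finite subcategory of $\D$ has a non-zero projective object, then every object of $\HH$ has finite length.
\end{Prop}

\noindent{\it Proof.} (1) {\it The heart of every finite subcategory $\A$ has a projective generator, and hence is a length category.} We use induction on the maximal length of an exceptional sequence in $\A$. If $\A\ne0$, let $P$ be an indecomposable projective object of its heart. The heart of the finite subcategory $\A\cap P^\perp$ has a projective generator $P'$. Form the universal extension $0\to P^m\to P''\to P'\to0$, so that $\Ext^1(P'',P)=0$. Every object of $\A\cap\HH$ is an extension of an object of $P^\perp$ by a quotient of a power of $P$, and $\Ext^1(P'',-)$ vanishes on objects of both kinds. So $P\oplus P''$ is a projective generator. Its endomorphism algebra is finite dimensional, and $\A\cap\HH$ is the corresponding module category.

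\smallskip

We prove the proposition by induction on the maximal length of an exceptional sequence in $\HH$. Suppose first that $\HH$ has no exceptional object. Then no heart has a non-zero projective object, so $\D$ has no non-zero finite subcategory, and Theorem \ref{noexc} applies. Otherwise, let $E$ be exceptional. By induction, $\HH'=E^\perp\cap\HH$ is a length category. Let $\A$ be the finite subcategory generated by $E$ and the projective objects of $\HH'$.

The left adjoint $\lambda:\D\to E^\perp$ sends $X$ to the cone of the evaluation morphism $\bigoplus_i\Hom(E[i],X)\otimes E[i]\to X$. For $X\in\HH$, this gives an exact sequence
$$(*)\qquad E^a\to X\to X_0\to E^b\to0,\qquad X_0=H^0(\lambda X)\in\HH'.$$

\smallskip

(2) {\it Every subquotient of a power of $E$ lies in $\A$ and has finite length in $\HH$.} If $U\subseteq E^m$, then $\Ext^1(U,\HH')=0$. By Lemma \ref{adj}, $\lambda U$ is projective in $\HH'$, and so $U\in\A$. Thus all subquotients of $E^m$ lie in $\A\cap\HH$, which is a length category by (1).

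\smallskip

By $(*)$ and (2), it remains to show that a simple object $M$ of $\HH'$ has finite length in $\HH$. Let $U$ be a non-zero subobject of $M$ in $\HH$. The inclusion factors through a morphism $U_0\to M$ in $\HH'$, which is non-zero and hence an epimorphism. By $(*)$, $M/U$ is a quotient of a power of $E$. So $M/U$ and all its subobjects lie in $\A$. The projection $M\to M/U$ therefore factors through $H^0(M_\A)$, and the length of $M/U$ is at most the length of $H^0(M_\A)$ in $\A\cap\HH$. This bound does not depend on $U$, so $M$ has finite length. \qed

\begin{Theo}\label{main}
Let $\HH$ be a connected Ext-finite hereditary abelian category over an algebraically closed field. Assume that its exceptional sequences have bounded length, as is the case if its Euler form has finite rank. Then one of the following holds.
\begin{enumerate}
\item $\HH$ is equivalent to the category of finite dimensional nilpotent representations of a quiver with finitely many arrows between any two vertices.
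\item $D^b(\HH)$ is saturated, and $\HH$ is derived equivalent to ${\rm mod}\,kQ$ for a finite acyclic quiver $Q$, or to the coherent sheaves on a weighted projective curve.
\end{enumerate}
In particular, $\HH$ has Serre duality as soon as it has an object of infinite length.
\end{Theo}

\noindent{\it Proof.} A hereditary length category over $k$ is the category of finite dimensional nilpotent representations of its Ext-quiver; see \cite{Ga}. If $\HH$ is not a length category, then $\D$ is finite by Propositions \ref{length} and \ref{noproj}. So Theorem \ref{vR}(1) applies. The tubes are excluded because they are not saturated; see \cite[Theorem C]{RV}. \qed

\medskip

\noindent{\sc Remark.} (1) The bound cannot be omitted. The finitely presented representations of the quiver $1\to2\to3\to\cdots$ include objects of infinite length, but have no Serre duality; see \cite{RV, BLP}.

\noindent(2) The theorem applies to the heart of every connected thick subcategory on a weighted projective curve; compare \cite{EL, El}.

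\noindent(3) We do not know whether the derived category of a hereditary category can be generated by one object and yet contain arbitrarily long exceptional sequences. If it cannot, then every hereditary category is a directed union of finite direct sums of the categories in Theorem \ref{main}.

\section{Specialization to Auslander-Reiten components}

We keep the hypothesis of Section 3, and write $\tau$ for the Auslander-Reiten translation of $\HH$, where it is defined. An Auslander-Reiten component is {\it stable} if $\tau$ and $\tau^-$ are defined at all its vertices. It is {\it standard} if the full subcategory on its objects is equivalent to its mesh category by a functor fixing the objects; see \cite[(1.2)]{LP}. The following form of the Auslander-Reiten formula requires no global assumption.

\begin{Lemma}\label{formula}
If $\delta:0\to\tau X\to E\to X\to0$ is an almost split sequence in $\HH$, then $\Hom(X,-)^*\cong\Hom(-,\tau X[1])$ on $\D$. Likewise, $\tau X$ has a left Serre dual.
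\end{Lemma}

\noindent{\it Proof.} Choose a linear form on $\Ext^1(X,\tau X)$ which does not vanish on $\delta$. For $Y\in\HH$, it defines a pairing between $\Hom(Y,\tau X)$ and $\Ext^1(X,Y)$. Every non-zero class in $\Ext^1(X,Y)$ has $\delta$ as a pushout. If $f:Y\to\tau X$ has image $J\ne0$, then $\delta$ vanishes in $\Ext^1(X,\tau X/J)$. So $\delta$ comes from $\Ext^1(X,J)$, and hence from $\Ext^1(X,Y)$. Thus the pairing is perfect. Dually, so is the pairing between $\Ext^1(Y,\tau X)$ and $\Hom(X,Y)$. \qed

\begin{Theo}\label{AR}
Let $\HH$ be connected, with exceptional sequences of bounded length, and let $\Gamma$ be a stable Auslander-Reiten component of $\HH$.
\begin{enumerate}
\item $\HH$ has Serre duality. It is a tube or is as in Theorem $\ref{main}(2)$.
\item $\Gamma$ is a stable tube, or has shape $\Z\mathbb{A}_\infty$ or $\Z\Delta$ with $\Delta$ a finite acyclic quiver. It is standard if and only if its shape is not $\Z\mathbb{A}_\infty$.
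\end{enumerate}
\end{Theo}

\noindent{\it Proof.} (1) Let $\mathcal K$ be the thick subcategory generated by $\Gamma$. By Lemmas \ref{duals} and \ref{formula}, its heart has Serre duality, and its left and right orthogonals in $\D$ coincide. A connected hereditary length category with Serre duality is a tube or has an acyclic Ext-quiver; see \cite[Theorem B]{RV}. In the acyclic case, any finite set of simple objects forms an exceptional sequence, so the quiver is finite. By Theorem \ref{main}, therefore, either $\mathcal K$ is saturated or its heart is a tube.

If $\mathcal K$ is saturated, then it is a direct factor of $\D$, and so $\mathcal K=\D$. By Theorem \ref{main}, it remains to consider the case where $\HH$ consists of the nilpotent representations of a quiver $Q$. If $\D$ is saturated, then $\HH$ has Serre duality, and the preceding argument applies to $\HH$ itself. Otherwise $\Gamma$ is a tube, and the direct sum $Z$ of a $\tau$-orbit satisfies $(Z,-)=0$ by Lemma \ref{formula}. The dimension vector of $Z$ is then a non-zero, non-negative radical vector of finite support. As $Q$ is connected, it is finite with Euclidean underlying graph. So $Q$ is an oriented cycle or is acyclic.

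(2) By Lemma \ref{formula}, $\Gamma$ is also an Auslander-Reiten component of $\D$. For quivers, tubes and weighted curves, such a component is a stable tube, has shape $\Z\mathbb{A}_\infty$, or is a shift of the connecting component $\Z\Delta$ of the derived category of a finite acyclic quiver; see \cite{Le, LR}. Stable tubes are standard by \cite[Section 4]{vR1}, and connecting components by \cite[(2.3)]{LP}.

Suppose that $\Gamma$ is standard of shape $\Z\mathbb{A}_\infty$. By \cite[(1.8)]{LP}, its quasi-simple objects $\tau^iX$ are pairwise orthogonal bricks. By Lemma \ref{formula}, $\Ext^1(\tau^iX,\tau^jX)$ vanishes unless $j=i+1$. Then $(X,\tau X,\dots,\tau^nX)$ is an exceptional sequence for every $n$, a contradiction. \qed

\end{document}
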